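\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand\R{\mathbf R}
\newcommand\C{\mathbf C}
\newcommand\eps{\varepsilon}
\newcommand\eD{\mathrm e}
\newcommand\iD{\mathrm i}
\newcommand\be{\mathbf e}
\newcommand\bl{\boldsymbol\ell}
\newcommand\bc{\mathbf c}
\newcommand\bd{\mathbf d}
\newcommand\bs{\mathbf s}
\newcommand\bX{\mathbf X}
\newcommand\bom{\boldsymbol\omega}
\newcommand\one{\mathbf 1}
\newcommand\J{\mathbb J}
\newcommand\sn{\mathsf n}
\newcommand\sA{\mathsf A}
\newcommand\sB{\mathsf B}
\newcommand\sa{\mathsf a}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\cZ{\mathcal Z}
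\newcommand\tG{\widetilde G}
\newcommand\thh{\widetilde h}
\newcommand\cond[1]{{\bf (#1)}}
\DeclareMathOperator\spec{spec}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\Rea{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Stability diagrams of two-dimensional Turing patterns]{Stability diagrams of two-dimensional Turing patterns in reaction-diffusion systems with conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which of the small hexagonal, square and rhombic patterns born at a Turing bifurcation are stable on the whole plane. The reaction-diffusion system may have any number of components and of conservation laws, and needs neither a variational structure nor an up-down symmetry. We give finite-dimensional conditions that imply diffusive spectral stability, for all Floquet exponents, and that are necessary up to marginal cases. We then prove nonlinear asymptotic stability. In particular the Brusselator has stable hexagons in an explicit range of parameters, and an explicit mass-conserving system has both stable hexagons and stable squares. This settles, for the classical Turing scenario, the main problem left open in \cite{RW}.

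\vspace{0.5em}
\noindent{\bf Keywords:} Turing bifurcation; hexagons; Busse balloon; diffusive stability; conservation laws.

\vspace{0.5em}
\noindent{\bf AMS Subject Classifications:} 35B35, 35B36, 35B32, 35K57, 35B10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stability theory of two-dimensional periodic waves built in \cite{MR,RW} is conditional. It turns diffusive spectral stability into nonlinear stability, but does not say which patterns are diffusively stable. Rodrigues and Wheeler \cite{RW} regard the answer to this question near bifurcations as the main task still ahead. They point out that, even for small patterns branching off a constant state, only co-periodic perturbations have been dealt with.

We answer the question for the Turing bifurcation \cite{Turing} of a general system
\begin{equation}\label{eq:rd}
\partial_tu=D\Delta u+f(u)\,,\qquad u(t,x)\in\R^n\,,\quad x\in\R^2\,.
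\end{equation}
The matrix $D$ and the smooth function $f$ depend smoothly on a small parameter $\eps$, and $f(0)=0$. The first $r\geq0$ equations are conservation laws, that is, $\pi f\equiv0$ where $\pi:\R^n\to\R^r$ extracts the first $r$ coordinates. Mass-conserving systems with diagonal diffusion take this form after a linear change of unknown.

\subsection*{Turing bifurcation}

Write $f(u)=f'(0)u+B(u,u)+C(u,u,u)+O(|u|^4)$, with $B$ and $C$ symmetric, and set $A(\rho):=f'(0)-\rho^2D$. We call a matrix or a polynomial \emph{stable} if its eigenvalues or roots have negative real parts. The following is assumed throughout.
\begin{enumerate}
\item[\cond{T1}] At $\eps=0$, $-D$ is stable, $A(\rho)$ is stable for positive $\rho\neq1$, and $A(1)$ has the simple eigenvalue $0$, its other eigenvalues having negative real parts. The eigenvalue that continues $0$ satisfies
\[
\lambda_\eps(\rho)=\mu\eps^2-(\rho-1)^2+O(|\eps|^3+|\rho-1|^3)\,.
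\]
\item[\cond{T2}] At $\eps=0$, the restriction of $A(0)$ to $\ker\pi$ is stable, and so is $-D_c$. Here $D_c:=\pi DE$, and $E$ is the $n\times r$ matrix such that $A(0)E=0$ and $\pi E=\mathrm{Id}$.
\item[\cond{T3}] Let $\be_\rho$, $\bl_\rho$ be real right and left eigenvectors for $\lambda_\eps(\rho)$, smooth in $(\eps,\rho)$, with $\bl_\rho\cdot\be_\rho=1$. Then $Q_\eps(\rho_0,\rho_1,\rho_2):=\bl_{\rho_0}\cdot B(\be_{\rho_1},\be_{\rho_2})$ vanishes when $\eps=0$ and $\rho_0=\rho_1=\rho_2=1$. We write its linear expansion at this point as
\[
\alpha\eps+\beta_1(\rho_0-1)+\beta_2(\rho_1+\rho_2-2)\,.
\]
\end{enumerate}
Conditions \cond{T1}-\cond{T2} describe a non-degenerate Turing instability, in suitable units of space and time. Condition \cond{T3} selects the regime where stability is possible. Without it small hexagons are already co-periodically unstable \cite{GSS,JS}, and rhombs are destabilized by the resonance described in \cond{R4} below. Note that $B$ itself is not small.

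\subsection*{Small patterns}

In the following definitions $\eps=0$, $\be:=\be_1$, $\bl:=\bl_1$, and $A^\dagger(0)$ is the inverse of $A(0)$ on $\ker\pi$. Cubic interactions and the coupling with conserved quantities are encoded by
\begin{equation}\label{def:s}
s(\rho):=2\,\bl\cdot B\big(\be,A(\rho)^{-1}B(\be,\be)\big)-\bl\cdot C(\be,\be,\be)\,,\qquad
m(\nu):=\bc\cdot(\nu+D_c)^{-1}\bd\,,
\end{equation}
where $\bc,\bd\in\R^r$ are given by $\bc\cdot M=2\,\bl\cdot B(\be,EM)$ and $\bd=-\pi DA^\dagger(0)B(\be,\be)$. When $r=0$, $m\equiv0$. By Lemma~\ref{l:s}, $s$ extends continuously to $[0,\infty)$. We set $s^\flat:=s(0)-m(0)$ and $s^\sharp:=s(1)+2\beta_1\beta_2$.

Let $\cK=\{\pm k_1,\dots,\pm k_N\}$ be a set of unit vectors and $\Gamma$ the lattice it generates. For \emph{hexagons}, $N=3$ and $k_1+k_2+k_3=0$. For \emph{rhombs}, $N=2$ and $\Gamma$ has rank two and contains no other unit vector; squares are a special case. We consider patterns of wavenumber $\kappa:=1+\eps q$ whose leading part is $\eps\,\psi(\kappa x)\be$, with $\psi(x):=a\sum_{k\in\cK}\eD^{\iD k\cdot x}$ and $a\in\R\setminus\{0\}$. Put
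\[
b_1:=2a\beta_1\,,\qquad b_2:=2a\beta_2\,,\qquad \gamma:=2a(\alpha+\beta_2q)\,,\qquad g_0:=2s^\flat+s(2)\,,
\]
and
\begin{align*}
g_1&:=2s^\flat+2s^\sharp+2s(\sqrt3)\,,\quad h:=\gamma+(b_1+b_2)q\,,\quad \thh:=h-2b_1b_2&&\text{for hexagons,}\\
g_1&:=2s^\flat+2s(|k_1+k_2|)+2s(|k_1-k_2|)\,,\quad h=\thh:=0&&\text{for rhombs.}
\end{align*}
The stability conditions involve
\begin{align*}
G_s&:=2(g_0+(N-1)g_1)a^2-h\,,&G_n&:=2(g_0-g_1)a^2+2h\,,\\
\tG&:=\thh+2a^2(2s(0)+s(2))\,,&\sigma(k)&:=\mu-2a^2\Big(Ns^\flat+\sum_{k'\in\cK}s(|k+k'|)\Big)\,,\quad|k|=1\,.
\end{align*}
We always assume that
\begin{equation}\label{eq:amp}
\mu-q^2+h-(g_0+(N-1)g_1)a^2=0\,,\qquad G_s\neq0\,.
\end{equation}
Then, for small $\eps>0$, \eqref{eq:rd} has a steady state $U(\kappa x)$, where $U=\eps\psi\be+O(\eps^2)$ is even and has its frequencies in $\Gamma$; see Proposition~\ref{p:profile}. From now on $\kappa x$ is the space variable.

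\subsection*{Diffusive spectral stability}

The spectrum on $L^2(\R^2)$ of $L:=\kappa^2D\Delta+f'(U)$ is the union of the spectra of the Bloch symbols $L_\xi:=\kappa^2D(\nabla+\iD\xi)^2+f'(U)$. These act on functions with frequencies in $\Gamma$, and $\xi$ ranges over the Brillouin zone, the set of points at least as close to $0$ as to any other point of $\Gamma$. We say that $U$ is \emph{diffusively stable} if
\begin{enumerate}
\item the only eigenvalue of $L_0$ with nonnegative real part is $0$, with algebraic multiplicity $r+2$;
\item for some $\theta>0$ and all $\xi$, $\Rea\spec L_\xi\leq-\theta|\xi|^2$.
\end{enumerate}
For even patterns this implies Conditions \cond{D1}-\cond{D2}-\cond{D3} of \cite{RW}; see Lemma~\ref{l:D3}. We say that $U$ is \emph{unstable} if $\spec L$ meets $\{\Rea\lambda>0\}$.

Up to now, rigorous results near onset that allow for all Floquet exponents have concerned stripes: see \cite{Schneider,Mielke} for the Swift--Hohenberg equation, \cite{SZJV} for the Brusselator, \cite{WZ} for convective systems and \cite{Sukhtayev} for a model with a conservation law. For hexagons and squares, equivariant bifurcation theory \cite{Sattinger,GSS,DSS,JS} handles perturbations that are periodic on a fixed lattice. Beyond this there is a rich formal literature, going back to Busse \cite{Busse} and based on amplitude equations. It covers side-band instabilities of hexagons \cite{ST} and squares \cite{Hoyle}, the gradient terms that correspond to $\beta_1$, $\beta_2$ \cite{KNP,EP,PP}, and conserved quantities \cite{CM}. The mechanisms named below originate there. Our contribution is a proof, for a general system, that they occur and that nothing else does.

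\subsection*{Side-band matrix}

Let $\one:=(1,\dots,1)\in\R^N$, $\J:=\one\one^{\sf T}$ and $\cG:=G_n+\frac1N(G_s-G_n)\J$. For $X\in\R^2$, let $X_j:=k_j\cdot X$ and $\bX:=\diag(X_j)$. For hexagons, with $p:=2q-b_1+b_2$ and $p':=2q+b_1-b_2$, we define a matrix of size $2N+r$ by
\begin{equation}\label{def:S}
\cS(X):=-\begin{pmatrix}
\cG+\bX^2&p\bX+b_1\bX\J-b_2\J\bX&-a\,\one\,\bc^{\sf T}\\
p'\bX-b_1\bX\J+b_2\J\bX&h\J+\bX^2&0\\
4a|X|^2\,\bd\,\one^{\sf T}&0&|X|^2D_c
\end{pmatrix}.
\end{equation}
For rhombs, $\cS(X)$ is given by the same formula with $b_1$, $b_2$ replaced by $0$. In this case, when $\Rea\Lambda>0$ and $X\neq0$, $\Lambda$ is an eigenvalue of $\cS(X)$ if and only if it is a zero of
\[
\cF(\Lambda,X):=\det\Big(\Lambda+\cG+4a^2m\big(\Lambda/|X|^2\big)\J+\bX^2-4q^2\bX^2(\Lambda+\bX^2)^{-1}\Big)\,.
\]

The matrix $\cS(X)$ describes exponents $\xi=\eps X$. It does not suffice. The whole unit circle is critical, so that exponents of size $1$ matter, and its curvature singles out exponents of size $\sqrt\eps$. Moreover the neutral eigenvalues must be followed uniformly down to $\xi=0$, where they are smaller than the usual errors of the amplitude approximation.

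\subsection*{Main results}

We say that a condition is \emph{strictly violated} if it fails even when equalities, and eigenvalues or roots on the imaginary axis, are allowed.

\begin{theorem}[Hexagons]\label{th:hex}
Consider the following conditions.
\begin{enumerate}
\item[\cond{H1}] \emph{Co-periodic.} $h$, $G_n$ and $G_s$ are positive.
\item[\cond{H2}] \emph{Long waves.} $G_n>pp'$, and the following polynomial of degree $r+1$ is stable:
\[
P(\nu):=\det(\nu+D_c)\Big[\Big(4\nu+3-\frac{pp'}{G_n}\Big)\big(G_s+12a^2m(\nu)\big)-2(p-3b_2)(p'-3b_1)\Big]\,.
\]
\item[\cond{H3}] \emph{Short waves.} $\cS(X)$ is stable for all $X\neq0$.
\item[\cond{H4}] \emph{Zigzag.} If $q\leq0$, $\min(\tG,\thh)>q^2$. If $q>0$, $\min(\tG,\thh)>0$ and $\tG^{1/2}+\thh^{1/2}>2q$.
\item[\cond{H5}] \emph{Cross-rolls.} $\sigma<0$ on the unit circle.
\end{enumerate}
If they all hold, there is $\theta>0$ such that, for all small $\eps>0$, $U$ is diffusively stable and
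\[
\Rea\spec L_\xi\leq-\theta\min(\eps^2,|\xi|^2)\,.
\]
Conversely, $U$ is unstable for all small $\eps>0$ if one of \cond{H1}, \cond{H3}, \cond{H4}, \cond{H5} is strictly violated, or if \cond{H1} holds and \cond{H2} is strictly violated.
\end{theorem}

\begin{theorem}[Squares and rhombs]\label{th:rhombs}
Consider the following conditions.
\begin{enumerate}
\item[\cond{R1}] \emph{Side-bands.} $|\cF(\Lambda,X)|\geq c\,(1+X_1^2)(1+X_2^2)$ for some $c>0$, whenever $\Rea\Lambda>0$, $X\neq0$.
\item[\cond{R2}] \emph{Zigzag.} $q>0$ and $\tG>4q^2$.
\item[\cond{R3}] \emph{Cross-rolls.} $\sigma<0$ on the unit circle.
\item[\cond{R4}] \emph{Resonant pairs.} With $k$, $k'$ the rotations of $k_1$ by $60^\circ$ and $120^\circ$, the matrix
\begin{equation}\label{def:pair}
\begin{pmatrix}\sigma(k)-b_1b_2-\Omega^2&\gamma+b_1\Omega+b_2\Omega'\\ \gamma+b_1\Omega'+b_2\Omega&\sigma(k')-b_1b_2-\Omega'^2\end{pmatrix}
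\end{equation}
is stable for all $(\Omega,\Omega')\in\R^2$.
\end{enumerate}
If they all hold, there is $\theta>0$ such that, for all small $\eps>0$, $U$ is diffusively stable and
\[
\Rea\spec L_\xi\leq-\theta\min(\eps^2,\eps|\xi|^2)\,.
\]
Conversely, $U$ is unstable for all small $\eps>0$ if $\cF$ has a zero with $\Rea\Lambda>0$, or if one of \cond{R2}, \cond{R3}, \cond{R4} is strictly violated.
\end{theorem}

The conditions on $\cS$ and $\cF$ can often be checked by hand. Let $m_*:=\sup_{\Rea\nu\geq0}(-\Rea m(\nu))\geq0$. Note that $m_*=\max(0,-m(0))$ when $r\leq1$.

\begin{proposition}[Explicit criteria]\label{p:explicit}
\begin{enumerate}
\item For hexagons, \cond{H1}-\cond{H2}-\cond{H3} hold as soon as
\[
G_n>4q^2\,,\qquad G_s-12a^2m_*>\big(2q-\tfrac32(b_1+b_2)\big)^2\,,\qquad h>\tfrac34(b_1+b_2)^2\,.
\]
\item For rhombs, \cond{R1} holds if $\min(G_n,G_s-8a^2m_*)>4q^2$, whereas $\cF$ has a zero with $\Lambda>0$ if $\min(G_n,G_s+8a^2m(0))<4q^2$.
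\end{enumerate}
\end{proposition}

The nonlinear theorems of \cite{MR,RW} are stated for a scalar diffusion matrix, which rules out Turing instabilities in \eqref{eq:rd}. We therefore give a direct proof of what we need.

\begin{theorem}[Nonlinear stability]\label{th:nl}
Let $U$ be one of the diffusively stable patterns above. There exist $\eta>0$ and $C>0$, depending on $U$, such that if $v_0\in H^2(\R^2)$ and
\[
E_0:=\|v_0\|_{L^2\cap L^\infty}+\|\pi v_0\|_{L^1}\leq\eta\,,
\]
then the solution $u$ with datum $U+v_0$ is global, and $u=U+\phi\cdot\nabla U+w$ with, for all $t\geq0$,
\[
\|\phi(t)\|_{L^2}+(1+t)^{\frac12}\big(\|\nabla\phi(t)\|_{L^2}+\|w(t)\|_{L^2\cap L^\infty}\big)\leq CE_0\,.
\]
Moreover $\|u(t)-U\|_{L^\varrho\cap L^\infty}\leq C_\varrho E_0(1+t)^{-(\frac12-\frac1\varrho)}$ for any $2\leq\varrho<\infty$.
\end{theorem}

Together these results give unconditional statements. Here is one for a classical model.

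\begin{corollary}[Brusselator]\label{c:bru}
Let $\sA>\sqrt3$, $\varsigma=1+\delta\eps$, $\sB=(1+\varsigma)^2+4\mu\eps^2$, and consider
\[
\partial_tu_1=\varsigma\Delta u_1+\sA-(\sB+1)u_1+u_1^2u_2\,,\qquad
\partial_tu_2=\frac{\sA^2}{\varsigma}\Delta u_2+\sB u_1-u_1^2u_2\,.
\]
Assume that the real numbers $q$, $\sa$ and $h:=\sa(2q-\delta)$ satisfy
\[
\mu=q^2-h+\tfrac{15}2\sa^2\,,\qquad \tfrac32\sa^2+2q^2<h<15\sa^2-\big(2q-\tfrac32\sa\big)^2\,.
\]
Then for small $\eps>0$ there is a hexagonal steady state, with $u_1=\sA\big(1+2\eps\sa\sum_{j=1}^3\cos(\kappa k_j\cdot x)\big)+O(\eps^2)$, that is diffusively stable and nonlinearly stable in the sense of Theorem~\ref{th:nl}.
\end{corollary}

We also show in Section~\ref{s:ex} that the rhombs above are always unstable in two-component systems, and we exhibit a mass-conserving system with stable squares and stable hexagons. To our knowledge these are the first two-dimensional patterns for which the spectral conditions of \cite{RW} are proved in the presence of a conservation law.

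\subsection*{Perspectives}

Marginal cases are left undecided, as they must be at this order. Conditions \cond{H3} and \cond{R1} are algebraic, but we have not solved them in closed form in general. We do not treat distorted hexagons or superlattices, nor oscillatory bifurcations and systems with advection, for which the modulation system may be dispersive \cite{MR}. Theorem~\ref{th:nl} deals with localized perturbations only.

\subsection*{Outline}

Section~\ref{s:prelim} constructs the patterns and reduces the eigenvalue problem to finite dimension. In Section~\ref{s:spec} we list all scaling limits of the reduced problem and prove Theorems~\ref{th:hex} and~\ref{th:rhombs} and Proposition~\ref{p:explicit}. Section~\ref{s:nl} contains the proof of Theorem~\ref{th:nl}, and Section~\ref{s:ex} the examples.

\section{Preliminaries}\label{s:prelim}

\subsection{Cubic coefficients}

At $\eps=0$, let $A^\dagger(\rho):=A(\rho)^{-1}$ for $\rho\neq0,1$, and let $A^\dagger(1)$ vanish on $\be$ and invert $A(1)$ on $\ker\bl$. Let $\bs(\rho)$ be given by the formula for $s(\rho)$ in \eqref{def:s}, with $A^\dagger$ in place of $A^{-1}$. We also view $A^\dagger$ and $\bs$ as Fourier multipliers, acting on $\eD^{\iD k\cdot x}$ through their values at $|k|$.

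\begin{lemma}\label{l:s}
The function $s$ extends continuously to $[0,\infty)$, and $\bs(0)=s^\flat$, $\bs(1)=s^\sharp$.
\end{lemma}

\begin{proof}
Near $\rho=1$, $A(\rho)^{-1}$ is the sum of $\be_\rho\bl_\rho^{\sf T}/\lambda_0(\rho)$ and of a smooth matrix equal to $A^\dagger(1)$ at $\rho=1$. The first part contributes $2Q_0(1,1,\rho)Q_0(\rho,1,1)/\lambda_0(\rho)$ to $s(\rho)$, and this tends to $-2\beta_1\beta_2$.

For small $\rho>0$, solve $A(\rho)v=B(\be,\be)$ with $v=EM+v^\perp$, $\pi v^\perp=0$. Since $\pi B=0$, the first $r$ equations read $\pi Dv=0$. The others give $v^\perp=A^\dagger(0)B(\be,\be)+O(\rho^2|v|)$. Thus $M\to D_c^{-1}\bd$ and $s(\rho)\to\bs(0)+m(0)$ as $\rho\to0$.
\end{proof}

We shall use the following elementary fact about unit vectors:
\begin{equation}\label{eq:rhombus}
k+k'=k''+k'''\neq0\quad\Longrightarrow\quad\{k,k'\}=\{k'',k'''\}\,.
\end{equation}
It shows that, for $y=\sum_j(z_j\eD^{\iD k_j\cdot x}+\bar z_j\eD^{-\iD k_j\cdot x})$, the coefficient of $\eD^{\iD k_j\cdot x}$ in $y\,\bs(y^2)$ is
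\begin{equation}\label{eq:cubic}
z_j\Big(g_0|z_j|^2+g_1\sum_{l\neq j}|z_l|^2\Big)\,.
\end{equation}

\subsection{Profiles}

\begin{proposition}\label{p:profile}
Under \eqref{eq:amp} there is a family of solutions to $\kappa^2D\Delta U+f(U)=0$, smooth in $\eps$, with frequencies in $\Gamma$ and invariant under the orthogonal maps preserving $\cK$, such that
\[
U=\eps\,a_\eps\,\be_\kappa\sum_{k\in\cK}\eD^{\iD k\cdot x}-\eps^2A^\dagger\big(\psi^2B(\be,\be)\big)+O(\eps^3)\,,\qquad a_\eps=a+O(\eps)\,.
\]
\end{proposition}

\begin{proof}
We work with invariant periodic functions $u$ such that $\pi u$ has zero mean. The equation maps $H^2$ functions of this kind to $L^2$ functions of this kind. At $\eps=0$ the kernel of its linearization at $0$ is spanned by $\psi\be$. Write $u=\eps a'\be_\kappa\sum_\cK\eD^{\iD k\cdot x}+u^\perp$ with $\bl_\kappa\cdot u^\perp_k=0$ for $k\in\cK$. The Lyapunov--Schmidt reduction gives $u^\perp$, with the stated leading part. By \eqref{eq:cubic}, the remaining equation is
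\[
\eps a'\lambda_\eps(\kappa)+2\eps^2a'^2Q_\eps(\kappa,\kappa,\kappa)-\eps^3a'^3(g_0+(N-1)g_1)=O(\eps^4)\,,\]
where the second term is absent for rhombs. After division by $\eps^3$ it is smooth. At $\eps=0$ it has the root $a'=a$, with derivative $-G_s\neq0$.
\end{proof}

\subsection{Reduced eigenvalue problem}

As in \cite{Mielke}, we apply a second Lyapunov--Schmidt reduction to the spectral problem. Fix $\xi_0$ in the Brillouin zone and let $\cC$ be the set of unit vectors in $\xi_0+\Gamma$. For $\xi=\xi_0+\zeta$ and $k,k'\in\cC$, set
\[
\rho_k:=\kappa|k+\zeta|\,,\qquad \sn_{kk'}:=1\ \text{ if }k-k'\in\cK\,,\qquad \sn_{kk'}:=0\ \text{ otherwise}\,.
\]
We identify $y\in\C^\cC$ with $\sum y_k\eD^{\iD k\cdot x}$ and denote by $(\cV y)_k$ the coefficient of $\eD^{\iD k\cdot x}$ in $y\,\bs(\psi^2)+2\psi\,\bs(\psi y)$. The unknown $M\in\C^r$ and its equation are present below only when $\xi_0=0$.

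\begin{lemma}\label{l:red}
For small $(\eps,\zeta,\lambda)$ with $\eps>0$, the eigenvalues $\lambda$ of $L_\xi$ are, with multiplicities, the zeros of the determinant of a system
\begin{align}
(\lambda-\lambda_\eps(\rho_k))y_k-2\eps a_\eps\sum_{k'}\sn_{kk'}Q_\eps(\rho_k,\rho_{k'},\kappa)y_{k'}+\eps^2\cV_k(y,M)&=0\,,\qquad k\in\cC\,,\label{eq:ex1}\\
\lambda M+|\zeta|^2\,\cV_0(y,M)&=0\,.\label{eq:ex2}
\end{align}
The linear maps $\cV_k$, $\cV_0$ are smooth in $(\eps,\zeta,\lambda)$ and analytic in $\lambda$. At the origin they equal $(\cV y)_k-a\,\bc\cdot M$ and $D_cM+2a\,\bd\sum_ky_k$. When $\xi_0=0$, moreover,
\begin{enumerate}
\item they are equivariant under $(\zeta,y_k,M)\mapsto(-\zeta,y_{-k},M)$;
\item at $\zeta=0$, $\lambda=0$, the system is solved by $y_k=k\cdot e$, $M=0$, for any $e\in\C^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
After multiplication by $\eD^{\iD\xi_0\cdot x}$, eigenfunctions have frequencies in $\xi_0+\Gamma$. Decompose them as
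\[
v=\sum_{k\in\cC}y_k\be_{\rho_k}\eD^{\iD k\cdot x}+\eps EM+v^\perp\,,\qquad \bl_{\rho_k}\cdot v_k^\perp=0\,,\quad\pi v^\perp_0=0\,,
\]
where $E$ is taken at the current value of $\eps$. By Proposition~\ref{p:profile},
\[
W:=f'(U)-f'(0)=2\eps\,\frac{a_\eps}a\,\psi\,B(\be_\kappa,\cdot)+\eps^2\Big(3\psi^2C(\be,\be,\cdot)-2B\big(A^\dagger(\psi^2B(\be,\be)),\cdot\big)\Big)+O(\eps^3)\,.
\]
The complementary part of $(\lambda-L_\xi)v=0$ is uniquely solvable for $v^\perp$. Its solution is $\eps$ times a smooth linear function of $(y,M)$, equal at the origin to $-2A^\dagger(\psi y\,B(\be,\be))$. The remaining equations form a Schur complement, which gives the claim on multiplicities.

The equation for $y_k$ is $(\lambda-\lambda_\eps(\rho_k))y_k=\bl_{\rho_k}\cdot(Wv)_k$. The first term of $W$, acting on the first term of $v$, gives the sum in \eqref{eq:ex1}. Everything else is divisible by $\eps^2$. With $C_0:=\bl\cdot C(\be,\be,\be)$, the quotient at the origin is the $k$-th coefficient of
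\[
3C_0\psi^2y-y\,(\bs+C_0)(\psi^2)-2\psi\,(\bs+C_0)(\psi y)+\psi\,\bc\cdot M\,,
\]
that is, $-(\cV y)_k+a\,\bc\cdot M$. Since $\pi f\equiv0$, the equation for $M$ is exactly $\lambda\eps M=-\kappa^2|\zeta|^2\pi D(\eps EM+v_0^\perp)$. This is \eqref{eq:ex2}, because $\psi y$ has mean $a\sum y_k$. Finally, (1) follows from the evenness of $U$, and (2) from $L_0\nabla U=0$.
\end{proof}

We now scale:
\[
\Lambda:=\lambda/\eps^2\,,\qquad X:=\zeta/\eps\,,\qquad\Omega_k:=(\rho_k-1)/\eps\,,
\]
and set $\langle\Omega\rangle:=(1+\Omega^2)^{1/2}$ and
\[
\cT_{kk'}:=(\Omega_k^2-\mu)\delta_{kk'}-\sn_{kk'}(\gamma+b_1\Omega_k+b_2\Omega_{k'})+\cV_{kk'}\,.
\]
The $\Omega_k$ need not be bounded, but $\eps\Omega_k\to0$ as $(\eps,\zeta)\to0$. Hence, by \cond{T1} and \cond{T3}, as $(\eps,\zeta,\lambda)\to0$ the system \eqref{eq:ex1}-\eqref{eq:ex2} reads
\begin{align}
\Lambda y_k+(\cT y)_k-a\,\bc\cdot M&=o(1)\,\langle\Omega_k\rangle\Big(\sum_{k'}\langle\Omega_{k'}\rangle|y_{k'}|+|M|\Big)\,,\label{eq:sc1}\\
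\Lambda M+|X|^2\Big(D_cM+2a\,\bd\sum_ky_k\Big)&=o(1)\,|X|^2(|y|+|M|)\,.\label{eq:sc2}
\end{align}

\section{Spectral stability}\label{s:spec}

\subsection{Scaling limits}

Consider a sequence along which $\eps\to0$ and $\xi\to\xi_0$. After extraction, each $\Omega_k$ has a limit in $[-\infty,\infty]$, and either $X$ converges or $|X|\to\infty$. Let $\cC'$ be the set of $k\in\cC$ for which the limit of $\Omega_k$ is finite. The \emph{limit problem} is
\begin{equation}\label{eq:limit}
\Lambda y_k+\sum_{k'\in\cC'}\Big(\cT_{kk'}-b_1b_2\sum_{k''\in\cC\setminus\cC'}\sn_{kk''}\sn_{k''k'}\Big)y_{k'}=a\,\bc\cdot M\,,\qquad k\in\cC'\,,
\end{equation}
with $\cT$ evaluated at the limits. If $\xi_0\neq0$, there is no $M$. If $\xi_0=0$ and $X$ converges, we add \eqref{eq:sc2} with zero right-hand side. If $\xi_0=0$ and $|X|\to\infty$, we substitute $M=-2aD_c^{-1}\bd\sum_{\cC'}y_k$. In all cases this is the eigenvalue problem of a matrix, the \emph{limit matrix}.

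\begin{lemma}\label{l:limit}
\begin{enumerate}
\item The eigenvalues of $\eps^{-2}L_\xi$ converge to those of the limit matrix, locally in $\C$ and with multiplicities.
\item There is $\theta_0>0$ such that any sequence of eigenvalues $\Lambda$ of $\eps^{-2}L_\xi$ with $\xi\neq0$ and $\Rea\Lambda\geq-\theta_0\min(1,|\xi|^2/\eps^2)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $k\notin\cC'$, use $\Omega_ky_k$ as unknown and divide the $k$-th equation by $\Omega_k$. If $|X|\to\infty$, divide \eqref{eq:sc2} by $|X|^2$. The matrix of the system then converges, locally uniformly in $\Lambda$. In the limit, the block with both indices outside $\cC'$ is the identity. The entries with $k\notin\cC'$, $k'\in\cC'$ are $-b_1\sn_{kk'}$, those with $k\in\cC'$, $k'\notin\cC'$ are $-b_2\sn_{kk'}$, and $M$ is not coupled to indices outside $\cC'$. Eliminating these indices gives \eqref{eq:limit}. We conclude by Rouch\'e's theorem.

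(2) The $L_\xi$ are uniformly sectorial, and at $\eps=0$ their only possible eigenvalue with nonnegative real part is $0$. Hence $\lambda=\eps^2\Lambda\to0$, and \eqref{eq:sc1}-\eqref{eq:sc2} apply. Choose $\theta_0$ so that $(\nu+D_c)^{-1}$ is bounded on $\Rea\nu\geq-\theta_0$. Then \eqref{eq:sc2} gives $|M|\lesssim|y|$. Suppose that $|\Lambda|\to\infty$ and let $w_k:=(|\Lambda|+\Omega_k^2)^{1/2}$. Then $|\Lambda+\Omega_k^2|\gtrsim w_k^2$, whereas all other terms in \eqref{eq:sc1} are $o(1)w_k\sum w_{k'}|y_{k'}|$. This forces $(y,M)=0$, a contradiction.
\end{proof}

To list limit matrices we introduce, for $t\in\R$ and $Y\geq0$,
\[
\cZ(t,Y):=\begin{pmatrix}\tG+t^2+2qY+Y^2&2(q+Y)t\\2(q+Y)t&\thh+t^2+2qY+Y^2\end{pmatrix}.
\]

\begin{lemma}\label{l:list}
Up to similarity, the limit matrix is as follows.
\begin{enumerate}
\item If $\xi_0\neq0$, it is block diagonal, possibly empty. Its blocks are scalars $\sigma(k)-\Omega^2$ or, for rhombs only, matrices \eqref{def:pair}.
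\item If $\xi_0=0$ and $X$ converges, it is $\cS(\lim X)$.
\item If $\xi_0=0$ and $|X|\to\infty$, it is empty, or a scalar $\sigma(k_1)-\Omega^2$, or $-\cZ(t,Y)$ with $Y=\lim|\xi|^2/(2\eps)$.
\end{enumerate}
Conversely, given any sequence $\eps\to0$, one may choose $\xi$ so as to obtain as a block any of the following: $\cS(X)$; $-\cZ(t,Y)$ with $Y>0$; the scalar $\sigma(k)$, for $k$ outside a finite set; for rhombs, any matrix \eqref{def:pair}.
\end{lemma}

\begin{proof}
(1) Here $\cC\cap\Gamma=\emptyset$. An entry $\cV_{kk'}$ vanishes unless $k-k'\in\cK+\cK$, so that $\cV$ is diagonal by \eqref{eq:rhombus}. By Lemma~\ref{l:s},
\[
\mu-\cV_{kk}=\sigma(k)-b_1b_2\sum_{k'}\sn_{kk'}\,.
\]
If $\sn_{kk'}=1$, then $k-k'\in\cK$ is a rotation of $k$ by $\pm60^\circ$. For hexagons this would give $k\in\cK$, so $\sn=0$. For rhombs, both rotations cannot lie in $\cK$, since their sum is $k\notin\Gamma$. Thus $\cC$ splits into isolated points and pairs. Up to a symmetry of $\cK$, each pair is the one in \cond{R4}. A pair contained in $\cC'$ gives \eqref{def:pair}. If only one of its members $k$ lies in $\cC'$, the two terms $b_1b_2$ cancel and we get $\sigma(k)-\Omega_k^2$.

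(2) Now $\cC=\cK$. With $Y:=|\zeta|^2/(2\eps)$ and $x_k:=k\cdot X+Y$ we have
\begin{equation}\label{eq:xk}
|k+\zeta|^2=1+2\eps x_k\,,\qquad \Omega_k=q+(1+o(1))x_k\,,\qquad Y=\tfrac12|\zeta||X|\,.
\end{equation}
For $\Omega_k=q+x_k$ and $x:=\diag(x_k)$,
\[
\cT=x^2+2qx-b_1x\,\sn-b_2\,\sn\,x+\cH\,,\qquad\cH:=q^2-\mu-h\,\sn+\cV\,,
\]
where $\sn=0$ for rhombs. We use the coordinates $y_{\pm k_j}=R_j\pm I_j$. By \eqref{eq:cubic}, $-\cH$ is the linearization at $z_j=a$ of
\[
(\mu-q^2)z_j+\frac ha\prod_{l\neq j}\bar z_l-z_j\Big(g_0|z_j|^2+g_1\sum_{l\neq j}|z_l|^2\Big)\,.
\]
With \eqref{eq:amp} this gives $\cH(R,I)=(\cG R,h\J I)$. For hexagons, $\sn(R,I)=((\J-1)R,(1-\J)I)$. When $X$ converges, $Y\to0$ and $x(R,I)=(\bX I,\bX R)$ in the limit. This yields \eqref{def:S}.

(3) By \eqref{eq:xk}, $Y=o(|X|)$. No two of the $k_j$ are parallel, so $\cC'$ is contained in one pair, say $\{\pm k_1\}$. Assume first that $\cC'=\{\pm k_1\}$, so that $x_{\pm k_1}\to Y\pm t$. On $(R_1,I_1)$, $\cH$ restricts to $\diag(2g_0a^2+h,h)$, and the substitution of $M$ adds $4a^2m(0)$ to the first entry. For hexagons each of $\pm k_1$ has two neighbours, none of them shared, so the sum over $k''$ subtracts $2b_1b_2$ from both entries. We get $\diag(\tG,\thh)$, hence $-\cZ(t,Y)$. If $\cC'$ is a single point we get $q^2-\frac12(\tG+\thh)-\Omega^2$. It remains to note that, by \eqref{eq:amp},
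\begin{equation}\label{eq:sigma1}
\sigma(k_1)=q^2-\tfrac12(\tG+\thh)\,.
\end{equation}

For the converse take, respectively, $\xi=\eps X$, $\xi=\eps tk_1+\sqrt{2\eps Y}k_1^\perp$, and $\xi=k/\kappa$ modulo $\Gamma$. For a pair take $\zeta=\eps X$ with $q+k\cdot X=\Omega$ and $q+k'\cdot X=\Omega'$.
\end{proof}

\subsection{Zigzag modes}

\begin{lemma}\label{l:zz}
Under \cond{H4}, $\cZ(t,Y)$ is positive definite for all $t$ and $Y\geq0$. Under \cond{R2}, it is positive definite for all $t$ and $Y>0$. If the relevant condition is strictly violated, $\cZ(t,Y)$ has a negative eigenvalue for some $t$ and some $Y>0$.
\end{lemma}

\begin{proof}
The quadratic form of $\cZ(t,Y)$ is
\[
\tG R^2+\thh I^2+\frac12\sum_\pm\big((q+Y\pm t)^2-q^2\big)(R\pm I)^2\,.
\]
If $q\leq0$ it is smallest at $(t,Y)=(0,-q)$, where the matrix is $\diag(\tG-q^2,\thh-q^2)$. If $q>0$ we may assume that $t\geq0$. Then the form is at least that of $\cZ((t-Y)_+,0)$ plus $\frac12Y^2(R+I)^2$. Now
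\[
\det\cZ(t,0)=t^4+(\tG+\thh-4q^2)t^2+\tG\,\thh\,.
\]
Hence $\cZ(t,0)$ is positive definite for all $t$ exactly when \cond{H4} holds, and semi-definite for all $t$ exactly when its non-strict version does. For rhombs, $\thh=0$ and the form of $\cZ(t,0)$ is at least $(\tG-4q^2)R^2$. The lemma follows, since a negative eigenvalue at $Y=0$ persists for small $Y>0$.
\end{proof}

\subsection{Long waves}

The limit matrix $\cS(0)$ is singular, and so is $\cZ(0,0)$ for rhombs. Near these points we use the exact structure provided by Lemma~\ref{l:red}. As in \cite{JNRZ,RW}, we replace phases with their gradients.

\begin{lemma}\label{l:lwhex}
Consider hexagons satisfying \cond{H1}, and let $P_1(\nu):=(4\nu+1-pp'/G_n)P(\nu)$. Along any sequence with $\eps\to0$, $0\neq X\to0$ and eigenvalues $\Lambda\to0$ of $\eps^{-2}L_{\eps X}$, the ratio $\nu:=\Lambda/|X|^2$ is bounded and accumulates only at roots of $P_1$. Moreover each root of $P_1$ is the limit as $X\to0$ of eigenvalues of $\cS(X)/|X|^2$.
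\end{lemma}

\begin{proof}
For bounded $(\Lambda,X)$, the system \eqref{eq:ex1}-\eqref{eq:ex2} divided by $\eps^2$ has matrix $\Lambda-\cS(X)+\eps\mathcal R$, with $\mathcal R$ smooth in $(\eps,X,\Lambda)$. By Lemma~\ref{l:red}, the blocks of $\mathcal R$ coupling $I$ with $(R,M)$ are odd in $X$, and the other blocks are even. The rows of $M$ are divisible by $|X|^2$, with quotients of the same parity. Finally, the $II$ block is $O(|\Lambda|+|X|^2)$ on $\one^\perp=\{(k_j\cdot e)_j\,;\,e\in\C^2\}$.

Write $I=|X|^{-1}\varphi+|X|\,\iota\one$ with $\varphi\in\one^\perp$, and let $\bom:=\bX/|X|$. Divide the rows of $I$ by $|X|$ and those of $M$ by $|X|^2$. With $\mathfrak n:=|R|+|\varphi|+|\iota|+|M|$ we obtain
\begin{align*}
\cG R+(p-b_2\J)\bom\varphi-a(\bc\cdot M)\one&=o(1)\,\mathfrak n\,,\\
(\nu+\bom^2)\varphi+3h\,\iota\one+\bom(p'-b_1\J)R+b_2\J\bom R&=o(1)(\mathfrak n+|\nu||\varphi|)\,,\\
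(\nu+D_c)M+4a(\one\cdot R)\,\bd&=o(1)\,\mathfrak n\,.
\end{align*}
The first line determines $R$, and the component of the second along $\one$ determines $\iota$. What remains has the form $(\nu+\cE)(\varphi,M)=o(1)(1+|\nu|)|(\varphi,M)|$, where $\cE$ is a continuous function of $X/|X|$. Thus $\nu$ is bounded and $\det(\nu+\cE)\to0$.

To compute this determinant, drop the right-hand sides and eliminate $M$, then $R$. The first step replaces $G_s$ with $G_s(\nu):=G_s+12a^2m(\nu)$. The second leaves the compression to $\one^\perp$ of
\[
\nu+\bom\Big[\Big(1-\frac{pp'}{G_n}\Big)\Big(1-\frac\J3\Big)+\Big(1-\frac{(p-3b_2)(p'-3b_1)}{G_s(\nu)}\Big)\frac\J3\Big]\bom\,.
\]
For $\varphi_j=k_j\cdot e$ with $e$ real, and $\omega:=X/|X|$,
\[
|\varphi|^2=\tfrac32|e|^2\,,\qquad|\bom\varphi|^2=\tfrac38\big(|e|^2+2(\omega\cdot e)^2\big)\,,\qquad\one\cdot\bom\varphi=\tfrac32\,\omega\cdot e\,.
\]
Hence $\bom(1-\J/3)\bom$ compresses to $\frac14$, and $\bom(\J/3)\bom$ to a matrix with eigenvalues $0$ and $\frac12$. Therefore $\det(\nu+\cE)=P_1(\nu)/(16G_s)$.

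The same change of unknowns, at $\eps=0$, shows that $|X|^{-2r-4}\det(|X|^2\nu-\cS(X))$ converges locally uniformly to a nonzero multiple of $P_1(\nu)$. This gives the last claim.
\end{proof}

For rhombs the phase of $k_j$ barely diffuses in the direction $k_j^\perp$, and anisotropic weights are needed.

\begin{lemma}\label{l:lwrh}
Consider rhombs with $q>0$, a sequence with $\eps\to0$ and $0<Y:=|\xi|^2/(2\eps)\to0$, and bounded eigenvalues $\Lambda$ of $\eps^{-2}L_\xi$ with $\Rea\Lambda\geq-qY$. Then, with $X=\xi/\eps$ and $\Lambda':=\Lambda+2qY$,
\[
\Rea\Lambda'>0\,,\qquad\frac{\cF(\Lambda',X)}{(1+X_1^2)(1+X_2^2)}\to0\,.
\]
\end{lemma}

\begin{proof}
Since $\sn=0$, \eqref{eq:ex1} reads $(\Lambda+d_k)y_k+\cH_k(y,M)=0$, with
\[
d_k:=\eps^{-2}(\lambda_\eps(\kappa)-\lambda_\eps(\rho_k))\,,\qquad \cH_k(y,M):=\cV_k(y,M)-\eps^{-2}\lambda_\eps(\kappa)y_k\,.
\]
By \eqref{eq:xk} and Taylor's formula, $d_k=2q_\eps x_k+(1+o(1))x_k^2$, where $q_\eps\to q$ does not depend on $k$ and $x_{\pm k_j}=Y\pm X_j$. The $\cH_k$ are smooth in $(\eps,\xi,\lambda)$ and equal $(\cH y)_k-a\,\bc\cdot M$ at the origin. By Lemma~\ref{l:red}, their blocks coupling $I$ with $(R,M)$ are $O(|\xi|)$, as is the dependence of $\cV_0$ on $I$. Their $II$ block is $O(|\xi|^2+|\lambda|)$, because every $I\in\C^2$ is now of the form $(k_j\cdot e)_j$.

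Set $w_j^2:=|\Lambda|+Y+X_j^2$ and $\mathfrak n:=\sum_j(\langle X_j\rangle|R_j|+w_j|I_j|)+|M|$. Since $|\xi|^2+|\lambda|=2\eps Y+\eps^2|\Lambda|=o(1)\min_jw_j^2$, we get
\begin{align*}
(\Lambda'+X_j^2)R_j+(\cG R)_j+2qX_jI_j-a\,\bc\cdot M&=o(1)\langle X_j\rangle\,\mathfrak n\,,\\
(\Lambda'+X_j^2)I_j+2qX_jR_j&=o(1)\,w_j\,\mathfrak n\,,\\
(\Lambda'/|X|^2+D_c)M+4a(\one\cdot R)\,\bd&=o(1)\,\mathfrak n\,.
\end{align*}
In the last line we have also used that $(\Lambda'-\Lambda)/|X|^2=q\eps$. From $\Rea\Lambda'\geq qY$ we deduce that $|\Lambda'+X_j^2|\gtrsim w_j^2$. So the last two lines determine $I$ and $M$, and give $\mathfrak n\lesssim\sum\langle X_j\rangle|R_j|$. We insert the result in the first line. Let $\mathcal M$ be the matrix whose determinant is $\cF(\Lambda',X)$. We find that the bounded matrix $\langle\bX\rangle^{-1}\mathcal M\langle\bX\rangle^{-1}$ maps the nonzero vector $\langle\bX\rangle R$ to $o(1)|\langle\bX\rangle R|$. Hence its determinant tends to $0$.
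\end{proof}

\subsection{Proof of Theorems~\ref{th:hex} and~\ref{th:rhombs}}

We begin with instability. Each of the stated assumptions provides a matrix with an eigenvalue of positive real part among those listed at the end of Lemma~\ref{l:list}. For \cond{H1} it is $\cS(0)$, whose eigenvalues are $-G_s$, $-G_n$, $-3h$ and $0$. For \cond{H2} it is $\cS(X)$ with $X$ small, by Lemma~\ref{l:lwhex}. For \cond{H4} and \cond{R2} we use Lemma~\ref{l:zz}, and for \cond{H5} and \cond{R3} the continuity of $\sigma$. The other cases are immediate. By Lemma~\ref{l:limit}(1), any sequence $\eps\to0$ has a subsequence along which $U$ is unstable. Thus $U$ is unstable for all small $\eps$.

We turn to stability, starting with $\xi=0$. For rhombs, letting $X\to0$ in \cond{R1} shows that $|\det(\Lambda+\cG)|\geq c$ on $\Rea\Lambda>0$, so that $\cG$ is positive definite. In both cases, therefore, $\cS(0)$ has $2N-2$ negative eigenvalues and the eigenvalue $0$ with multiplicity $r+2$. For small $\eps$, $L_0$ has $2N+r$ eigenvalues near $0$, and the rest of its spectrum lies in the open left half-plane. By Lemma~\ref{l:limit}(1), $2N-2$ of the former have negative real parts. On the other hand, the kernel of $L_0$ contains the odd functions $\partial_1U$, $\partial_2U$, and that of $L_0^*$ contains $r$ independent constant functions, which are even. Since $L_0$ preserves parity, $0$ has multiplicity at least $r+2$. This proves the first half of diffusive stability.

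Assume that the spectral bound fails for every $\theta$. Then there are sequences $\theta\to0$, $\eps\to0$, $0\neq\xi\to\xi_0$, and eigenvalues $\Lambda$ of $\eps^{-2}L_\xi$ such that
\[
\Rea\Lambda>-\theta\min(1,|\xi|^2/\eps^2)\ \text{ for hexagons}\,,\qquad\Rea\Lambda>-\theta\min(1,|\xi|^2/\eps)\ \text{ for rhombs}\,.
\]
By Lemma~\ref{l:limit}, after extraction $\Lambda$ converges to an eigenvalue of the limit matrix with nonnegative real part. We go through Lemma~\ref{l:list}. The case $\xi_0\neq0$ is excluded by \cond{H5}, or by \cond{R3}-\cond{R4}. So $\xi_0=0$.

For hexagons, $|X|\to\infty$ is excluded by \cond{H5} and Lemma~\ref{l:zz}, and a nonzero limit of $X$ by \cond{H3}. Hence $X\to0$, and $\Lambda\to0$ by \cond{H1}. Then Lemma~\ref{l:lwhex} provides a root of $P_1$ with nonnegative real part, which contradicts \cond{H2}.

For rhombs, we may assume that $Y=|\xi|^2/(2\eps)$ has a limit in $[0,\infty]$. If this limit is not $0$, then $|X|\to\infty$, which is excluded by \cond{R3} and Lemma~\ref{l:zz}. If it is $0$, Lemma~\ref{l:lwrh} contradicts \cond{R1}. \qed

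\subsection{Proof of Proposition~\ref{p:explicit}}

(1) Condition \cond{H1} is clear. Let $X\neq0$, and let $\Lambda$ be an eigenvalue of $\cS(X)$ with $\Rea\Lambda\geq-\theta\min(1,|X|^2)$ and $\theta$ small. We eliminate $M$ and take the real part of the scalar product of the remaining equations with $(R,I)\neq0$. With $b:=b_1+b_2$ and $\nu:=\Lambda/|X|^2$,
\begin{align*}
0={}&\Rea\Lambda\,(|R|^2+|I|^2)+\langle\cG R,R\rangle+4a^2\Rea m(\nu)\,|\one\cdot R|^2+h|\one\cdot I|^2\\
&+|\bX I|^2+\Rea\langle(4q-b\J)R,\bX I\rangle+|\bX R|^2+b\Rea\langle\J I,\bX R\rangle\,.
\end{align*}
For any $\vartheta\in(0,1)$, the second line is at least
\[
(1-\vartheta)|\bX I|^2-\frac1{4\vartheta}|(4q-b\J)R|^2-\frac34b^2|\one\cdot I|^2\,.
\]
Moreover $\Rea m(\nu)\geq-m_*-C\theta$. Taking $\vartheta$ close to $1$, the assumptions give
\[
0\geq\Rea\Lambda\,(|R|^2+|I|^2)+c\,\big(|R|^2+|\bX I|^2+|\one\cdot I|^2\big)\,,
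\]
with $c>0$ independent of $X$ and of small $\theta$. At most one of the $|X_j|$ is less than $|X|/2$, so that $|\bX I|^2+|\one\cdot I|^2\gtrsim\min(1,|X|^2)|I|^2$. This is a contradiction for small $\theta$. Thus $\Rea\spec\cS(X)\leq-\theta\min(1,|X|^2)$. This gives \cond{H3} and, by Lemma~\ref{l:lwhex}, \cond{H2}.

(2) For $\Rea\Lambda>0$, $|X_j^2/(\Lambda+X_j^2)|\leq1$. Under the first assumption, the Hermitian part of the matrix defining $\cF$ is therefore at least $c\,(1+\bX^2)$, and \cond{R1} follows. Under the second, fix a small $X$ with $X_1X_2\neq0$. For $\Lambda>0$ the matrix is real symmetric. It is positive for large $\Lambda$, and tends as $\Lambda\to0$ to $\cG+4a^2m(0)\J+\bX^2-4q^2$, which has a negative eigenvalue. Hence it is singular for some $\Lambda>0$. \qed

\section{Nonlinear stability}\label{s:nl}

Here $\eps$ is fixed and $U$ is diffusively stable. Constants depend on $U$, and $\theta>0$ may decrease from line to line. We denote by $\check g(\xi)$ the Bloch transform of $g$, a periodic function of $x$. We use Parseval's identity and the Hausdorff--Young inequality $\|\check g\|_{L^4_\xi L^{4/3}_x}\lesssim\|g\|_{L^{4/3}}$; see \cite[Section~2.1]{RW}. If $\hat g$ is supported inside the Brillouin zone and $F$ is periodic, the Bloch transform of $gF$ is $\hat g(\xi)F$.

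\subsection{Side-band structure}

The generalized kernel of $L_0$ is spanned by $Q_\phi^0:=(\partial_1U,\partial_2U)$ and by $r$ even functions $Q_M^0$. We choose the latter dual to the constants in the kernel of $L_0^*$, so that $L_0Q^0_M=0$. For small $\xi$, apply to this basis the spectral projector of $L_\xi$ associated with the eigenvalues near $0$. This gives a basis $Q^\xi=(Q^\xi_\phi,Q^\xi_M)$. Let $\widetilde Q^\xi$ be the dual basis of the corresponding space for $L_\xi^*$, and set
\[
\mathbf D_\xi:=\langle\widetilde Q^\xi,L_\xi Q^\xi\rangle\,,\qquad
\boldsymbol\Delta_\xi:=\begin{pmatrix}|\xi|&0\\0&1\end{pmatrix}\mathbf D_\xi\begin{pmatrix}|\xi|&0\\0&1\end{pmatrix}^{-1},
\]
with blocks of sizes $2$ and $r$. The second estimate below is Condition \cond{D3} of \cite{RW}.

\begin{lemma}\label{l:D3}
For small $\xi\neq0$ and $t\geq0$, $|\boldsymbol\Delta_\xi|\lesssim|\xi|^2$ and $|\eD^{t\boldsymbol\Delta_\xi}|\lesssim\eD^{-\theta t|\xi|^2}$.
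\end{lemma}

\begin{proof}
We have $\mathbf D_0=0$. By the symmetry $x\mapsto-x$, the diagonal blocks of $\mathbf D_\xi$ are even in $\xi$ and the others are odd. The linear part of the lower left block is $\langle\widetilde Q^0_M,2\iD\kappa^2D\,(\xi\cdot\nabla)Q^0_\phi\rangle$. It vanishes since $\widetilde Q_M^0$ is constant. So this block is $O(|\xi|^3)$, and the first bound follows. The matrices $\boldsymbol\Delta_\xi/|\xi|^2$ are thus bounded, with spectra in $\Rea\lambda\leq-\theta$. This gives the second bound.
\end{proof}

\subsection{Linear estimates}

Let $\chi$ be a smooth even cut-off, equal to $1$ near $0$, with small support. For $g\in L^2$ let $(g_\phi,g_M)(\xi):=\langle\widetilde Q^\xi,\check g(\xi)\rangle$. In the spirit of \cite{MR,RW} we split
\[
g=\phi\cdot\nabla U+w\,,\qquad\hat\phi:=\chi\,g_\phi\,,\qquad\text{and set}\qquad[g]:=\|\nabla\phi\|_{L^2}+\|w\|_{L^2\cap L^\infty}\,.
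\]
Note that $\phi$ is low-frequency, is real if $g$ is, and satisfies $\|\phi\|_{L^2}\lesssim\|g\|_{L^2}$.

\begin{lemma}\label{l:lin}
For $t>0$,
\begin{align}
\|\eD^{tL}g\|_{L^2}+(1+t)^{\frac12}[\eD^{tL}g]&\lesssim\|g\|_{L^2\cap L^\infty}+\|\pi g\|_{L^1}\,,\label{lin1}\\
\|\eD^{tL}g\|_{L^2}+t^{\frac12}[\eD^{tL}g]&\lesssim(1+t)^{-\frac14}\|g\|_{L^{4/3}\cap L^2}\qquad\text{if }\pi g=0\,,\label{lin2}\\
\|\eD^{tL}LH\|_{L^2}+t^{\frac12}[\eD^{tL}LH]&\lesssim(1+t)^{-1}\|H\|_{H^2}\qquad\text{if each }\check H(\xi)\text{ has zero mean.}\label{lin3}
\end{align}
\end{lemma}

\begin{proof}
For $t\leq1$ these are standard parabolic bounds. Let $t\geq1$ and let $(\phi,w)$ be associated with $\eD^{tL}g$. By Lemma~\ref{l:D3}, the off-diagonal blocks of $\eD^{t\boldsymbol\Delta_\xi}$ are $O(t|\xi|^2\eD^{-\theta t|\xi|^2})$. The non-critical part of the spectrum has a uniform gap, and $Q_\phi^\xi-\nabla U=O(|\xi|)$. Hence
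\begin{align*}
|\hat\phi|&\lesssim\chi\,\eD^{-\theta t|\xi|^2}\big(|g_\phi|+t|\xi||g_M|\big)\,,\\
|\xi||\hat\phi|+\|\check w\|_{H^2_x}&\lesssim\chi\,\eD^{-\theta t|\xi|^2}\big(|\xi||g_\phi|+|g_M|\big)+\eD^{-\theta t}\|\check g\|_{L^2_x}\,.
\end{align*}
Since $\widetilde Q_M^0$ is constant,
\[
|g_\phi|\lesssim\|\check g\|_{L^1_x}\,,\qquad|g_M|\lesssim|\widehat{\pi g}(\xi)|+|\xi|\,\|\check g\|_{L^1_x}\,.
\]
We integrate in $\xi$, using $H^2\subset L^\infty$ and $\||\xi|^j\eD^{-\theta t|\xi|^2}\|_{L^\varrho}\lesssim t^{-j/2-1/\varrho}$. This gives \eqref{lin1} and, with the Hausdorff--Young inequality, \eqref{lin2}. For $g=LH$ we have $(g_\phi,g_M)=\mathbf D_\xi(H_\phi,H_M)$ and $|H_M|\lesssim|\xi|\|\check H\|_{L^2_x}$. By Lemma~\ref{l:D3}, $|g_\phi|+|g_M|/|\xi|\lesssim|\xi|^2\|\check H\|_{L^2_x}$, and \eqref{lin3} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:nl}}

The perturbation $v=u-U$ solves $\partial_tv=Lv+\cN$, with $\cN:=f(U+v)-f(U)-f'(U)v$. It is continuous in $H^2$ and exists as long as it stays small in $L^\infty$. Split $v=\phi\cdot\nabla U+w$ as above. The part of $\cN$ that is quadratic in $\phi$ decays too slowly to be estimated directly, so we extract it. Let $H:=\frac12\sum_{i,j}\phi_i\phi_j\,\partial_i\partial_jU$. Differentiating the profile equation twice gives $L\partial_i\partial_jU=-f''(U)(\partial_iU,\partial_jU)$. Therefore $\cN=-LH+\cN'$ with
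\[
|\cN'|\lesssim(|\phi|+|\nabla\phi|+|w|)\,(|w|+|\nabla\phi|+|\nabla^2\phi|)+|\phi|^3\,.
\]
The function $\pi DU$ is periodic and harmonic, hence constant. Thus $\pi DH=0$, so that $\pi LH=0$ and $\pi\cN'=0$. Moreover each $\check H(\xi)$ has zero mean, because $\phi_i\phi_j$ is low-frequency and $\partial_i\partial_jU$ has zero mean.

We use time-weighted norms, as Kato \cite{Kato} does for the Navier--Stokes equations. Let
\[
Z(T):=\sup_{0\leq t\leq T}\Big(\|v(t)\|_{L^2}+(1+t)^{\frac12}[v(t)]\Big)\,.
\]
By the Bernstein and Ladyzhenskaya inequalities, $\|\phi(t)\|_{W^{2,4}\cap L^\infty}\lesssim Z(T)(1+t)^{-1/4}$ on $[0,T]$. So, as long as $Z(T)$ is small,
\[
\|H(t)\|_{H^2}\lesssim Z(T)^2(1+t)^{-\frac12}\,,\qquad\|\cN'(t)\|_{L^{4/3}\cap L^2}\lesssim Z(T)^2(1+t)^{-\frac34}\,.
\]
We insert this and Lemma~\ref{l:lin} in Duhamel's formula. For $j=0,1$,
\[
\int_0^t(t-\tau)^{-\frac j2}\Big((1+t-\tau)^{-1}(1+\tau)^{-\frac12}+(1+t-\tau)^{-\frac14}(1+\tau)^{-\frac34}\Big)\,\mathrm d\tau\lesssim(1+t)^{-\frac j2}\,.
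\]
Hence $Z(T)\leq C(E_0+Z(T)^2)$. By continuity, if $E_0$ is small, the solution is global and $Z\leq2CE_0$. The last bound of the theorem follows from $\|\phi\|_{L^\varrho\cap L^\infty}\lesssim\|\phi\|_{L^2}^{2/\varrho}\|\nabla\phi\|_{L^2}^{1-2/\varrho}$. \qed

\section{Examples}\label{s:ex}

\subsection{Two-component systems}

The constancy of $s$ in the next statement is essentially the parameter collapse found by Judd and Silber \cite{JS}.

\begin{proposition}\label{p:two}
If $n=2$ and $r=0$, then $s\equiv-\bl\cdot C(\be,\be,\be)$. All rhombs are then unstable for small $\eps$, and for hexagons \cond{H4} implies \cond{H5}.
\end{proposition}

\begin{proof}
Here $\det A(\rho)=(\rho^2-1)^2\det D$. So the first term of $s$ is an affine function of $\rho^2$ divided by $(\rho^2-1)^2$. It is bounded near $\rho=1$, hence it vanishes. For rhombs, $G_s=18sa^2$ and $G_n=-6sa^2$ have opposite signs, and Proposition~\ref{p:explicit}(2) applies. For hexagons, $\sigma$ is constant, and it is negative under \cond{H4} by \eqref{eq:sigma1}.
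\end{proof}

\subsection{Proof of Corollary~\ref{c:bru}}

At the equilibrium $(\sA,\sB/\sA)$, with $z=\rho^2$,
\[
A(\rho)=\begin{pmatrix}\sB-1-\varsigma z&\sA^2\\-\sB&-\sA^2(1+z/\varsigma)\end{pmatrix},\qquad
\det A(\rho)=\sA^2\Big((z-1)^2-\frac{4\mu\eps^2z}\varsigma\Big)\,.
\]
At $\eps=0$ the trace is $3-\sA^2-(1+\sA^2)z<0$. Let $\tau:=\sA^2/(2\sA^2-2)$. The critical eigenvalue is $\lambda=4\tau(\mu\eps^2-(\rho-1)^2)$ up to cubic terms, and
\[
\be_\rho=\big(1,(\varsigma z+1-\sB+\lambda)/\sA^2\big)\,,\qquad\bl=\tau\,(2,1)\,.
\]
The nonlinear terms are $(\frac\sB\sA v_1^2+2\sA v_1v_2+v_1^2v_2)\,(1,-1)$. We rescale time so as to divide the right-hand side by $4\tau$. Then \cond{T1}-\cond{T3} hold, with
\[
\alpha=-\frac\delta{2\sA}\,,\qquad\beta_1=0\,,\qquad\beta_2=\frac1{2\sA}\,,\qquad s\equiv\frac1{2\sA^2}\,.
\]
For $a=\sA\sa$ we find that $h$ is as in the statement, that the amplitude equation is the stated identity for $\mu$, and that
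\[
b_1=0\,,\quad b_2=\sa\,,\quad G_n=2h-3\sa^2\,,\quad G_s=15\sa^2-h\,,\quad\thh=h\,,\quad\tG=h+3\sa^2\,.
\]
The assumptions are now those of Proposition~\ref{p:explicit}(1). They imply that $h>q^2$, hence \cond{H4}, hence \cond{H5} by Proposition~\ref{p:two}. \qed

\medskip
The range is not far from optimal. For $q=0$ it is $\frac32<h/\sa^2<\frac{51}4$, whereas \cond{H1} or \cond{H2} is strictly violated when $h/\sa^2<\frac32$ or $h/\sa^2>14$.

\subsection{A mass-conserving system}

Consider
\begin{align*}
\partial_tu_1&=\Delta u_1+(3+2\mu\eps^2)u_1-4u_2+2\alpha\eps\,u_1^2+u_1^3-6u_1w_1\,,&
\partial_tw_1&=3\Delta w_1+(w_2-w_1+u_1^2)\,,\\
\partial_tu_2&=4\Delta u_2+4u_1-4u_2\,,&
\partial_tw_2&=\tfrac32\Delta w_2-(w_2-w_1+u_1^2)\,,
\end{align*}
which conserves $w_1+w_2$.

\begin{proposition}
For this system and small $\eps>0$, the following holds.
\begin{enumerate}
\item Let $\alpha=0$ and $\mu>q^2$. Squares are diffusively and nonlinearly stable if $q>0$ and $q^2<\frac{11}{193}\mu$. They are unstable if $q<0$ or $q^2>\frac{11}{193}\mu$.
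\item Let $q=0$. Hexagons are diffusively and nonlinearly stable if $0<\alpha/a<\frac{17}{10}$. They are unstable if $\alpha/a<0$ or $\alpha/a>\frac{17}{10}$, although \cond{H1} holds for $0<\alpha/a<\frac{47}{10}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The linear part decouples. At $\eps=0$ the $u$ block has determinant $4(\rho^2-1)^2$ and negative trace, with $\be=(1,\frac12)$ and $\bl=(\frac43,-\frac23)$. The $w$ block is negative definite for $\rho>0$. After multiplication of the right-hand side by $\frac38$, \cond{T1}-\cond{T3} hold with $r=1$, the given $\mu$ and $\alpha$, and $\beta_1=\beta_2=0$. The steady response of $w_1$ to a unit source is $\frac1{3(1+\rho^2)}$ at wavenumber $\rho>0$. It is $\frac12$ at $\rho=0$ with zero mass. Hence
\[
s(\rho)=\frac1{1+\rho^2}-\frac12\,,\qquad s^\flat=1\,,\qquad m(0)=-m_*=-\frac12\,,\qquad g_0=\frac{17}{10}\,,\qquad\tG=\thh+\frac75a^2\,.
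\]
For squares and hexagons, $\sum_j(k\cdot k_j)^2=N/2$ when $|k|=1$. By convexity,
\[
\sum_{k'\in\cK}s(|k+k'|)=-N+\sum_j\frac6{9-4(k\cdot k_j)^2}\geq-\frac N7\,,\qquad\text{thus}\qquad\sigma\leq\mu-\frac{12}7Na^2\,.
\]

For squares, $g_1=\frac43$ and $\mu=q^2+\frac{91}{30}a^2$, so that
\[
G_n=\tfrac{11}{15}a^2\,,\qquad G_s+8a^2m(0)=\tfrac{31}{15}a^2\,,\qquad\sigma\leq q^2-\tfrac{83}{210}a^2\,.
\]
The inequality $4q^2<G_n$ is equivalent to $q^2<\frac{11}{193}\mu$. When it holds and $q>0$, \cond{R1} follows from Proposition~\ref{p:explicit}(2), and \cond{R2}-\cond{R3} are clear. So is \cond{R4}, since \eqref{def:pair} is diagonal. The instabilities follow from \cond{R2} and Proposition~\ref{p:explicit}(2).

For hexagons, $g_1=\frac32$, $h=\thh=2\alpha a$ and $\mu=q^2-h+\frac{47}{10}a^2$, so that
\[
G_n=\tfrac25a^2+2h\,,\qquad G_s=\tfrac{47}5a^2-h\,,\qquad\sigma\leq q^2-h-\tfrac{31}{70}a^2\,.
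\]
If $q=0$ and $0<h<\frac{17}5a^2$, Proposition~\ref{p:explicit}(1) applies and \cond{H4}-\cond{H5} hold. If $\frac{17}5a^2<h<\frac{47}5a^2$, then $P(\nu)=(4\nu+3)\big(G_s\nu+D_c(G_s-6a^2)\big)$ has a positive root. If $h<0$ or $h>\frac{47}5a^2$, \cond{H1} is strictly violated.
\end{proof}

This system also shows that $\cS(X)$ does not decide stability on its own. For small $q<0$ and $0<h<q^2$, its hexagons satisfy all the conditions of Theorem~\ref{th:hex} except \cond{H4}, and they are unstable at Floquet exponents of size $\sqrt\eps$.

\end{document}
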